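\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\MLC}{\mathbf{MLC}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\gate}{\mathit{gate}}
\newcommand{\key}{\mathit{key}}
\newcommand{\start}{\mathit{start}}
\newcommand{\inner}{\mathit{inner}}
\newcommand{\dia}[1]{\langle #1\rangle}
\def\labelitemi{--}

\title{Axiomatizing arbitrary flat modal fixpoint logics\\ with converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete Hilbert system for every flat fragment of the two-way $\mu$-calculus. This removes all restrictions on the fixpoint connectives from a theorem of Enqvist, where each connective must be disjunctive and look in a single direction. The system adds an explicit family of induction rules to Kozen's axioms, and stays within the language of the fragment. Under a condition on the modalities that occur above the recursion variable, one extra rule per connective is enough. The condition is optimal: every pattern of modalities that violates it yields, together with reachability, a logic that has finitely many connectives and no finite Hilbert axiomatization. In particular, the finite axiomatizability theorem of Santocanale and Venema fails in the presence of converse.
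\end{abstract}

\section{Introduction}

A \emph{flat modal fixpoint logic} adds to basic modal logic, for each formula $\chi(x,\vec q)$ in a chosen set $\Gamma$, a connective $\sharp_\chi$ denoting the least fixpoint of $\chi$ in $x$. Computation tree logic and the logic of common knowledge are standard examples. All these logics are fragments of the modal $\mu$-calculus, whose axiomatization by a pre-fixpoint axiom and Park's induction rule is due to Kozen \cite{Koz} and was proved complete by Walukiewicz \cite{Wal}. That theorem does not axiomatize the fragments, because a proof may leave the language of its conclusion.

Santocanale and Venema \cite{SV} proved two general theorems about flat logics. The Kozen--Park system is complete when the connectives are \emph{untied}, a restriction on conjunctions. For arbitrary connectives it becomes complete after adding finitely many axioms and rules per connective, so that every flat logic with finitely many connectives is finitely axiomatizable. Schr\"oder and Venema \cite{SchV} obtained Kozen--Park completeness theorems in a coalgebraic setting.

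Less is known when the base logic has a converse modality, as in the two-way $\mu$-calculus \cite{Var}. Enqvist \cite{Enq} proved that the Kozen--Park system is complete if every connective is disjunctive and is either forward-looking or backward-looking. The first question he left open is whether the axiomatization of arbitrary flat logics in \cite{SV} can be adapted to converse, and he pointed to connectives that mix the two directions as the difficulty. Later work on the two-way $\mu$-calculus has produced infinitary calculi \cite{AJL} and annotated cyclic calculi \cite{AELMV,RV23,KV}, and Tamura \cite{Tam} has proved Kozen's axioms complete for the hybrid $\mu$-calculus without converse. These results do not provide Hilbert systems for the flat two-way fragments. For those, Enqvist's theorem is the most general one we know of.

This paper settles Enqvist's question by three results.
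\begin{itemize}
\item \emph{Every} flat logic with converse is axiomatized, in its own language, by the Kozen--Park system together with an explicit family of finitary induction rules (Theorem~\ref{t:main}).
\item One extra rule per connective suffices if $\Gamma$ is \emph{tame} (Theorem~\ref{t:tame}). This allows arbitrary connectives that each look in one direction. It also allows arbitrary mixing of directions, as long as one of the two boxes never occurs above the recursion variable. No extra rule is needed for disjunctive or box-free connectives, so Enqvist's theorem is a special case.
\item Up to symmetry, tameness can fail in two ways. Each gives a finite $\Gamma$ whose logic has no finite Hilbert axiomatization of any kind (Theorem~\ref{t:lower}). Moreover $\Gamma$ can be chosen to contain any given finite set of connectives, for instance those of $\mathtt{CTL}$ with past.
\end{itemize}
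Thus we determine exactly which patterns of modalities guarantee a finite axiomatization (Corollary~\ref{c:dichotomy}). Throughout, the rules of a Hilbert system are schematic and have no side conditions.

Several of our tools are borrowed. The use of Park induction for a simulating system of equations comes from \cite{SV}. Detours through neighbouring points are the central issue in Vardi's work \cite{Var}. We control them by comparing approximation stages \cite{SE}, in the spirit of the ordinal annotations of \cite{AELMV}. Our focus mechanism is a form of the breakpoint construction \cite{MH}; see also \cite{LS,RV23}. Taking turns between fixpoints is familiar from $\mathtt{CTL}$ \cite{EH}. As in \cite{Enq}, induction is applied to the disjunction of those atoms at which a fixpoint can be finished. For box-free connectives this is the usual argument for $\mathtt{PDL}$ and the continuous $\mu$-calculus \cite{BRV,RV21}.

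Beyond the Knaster--Tarski theorem and the basic facts on canonical models in \cite{BRV}, the proofs are self-contained.

\section{The logics and their proof systems}

\subsection{Syntax and semantics}

There are two \emph{directions}, $\F$ and $\B$, and $\bar d$ is the direction opposite to $d$. Basic formulas are built from variables and $\bot$ by $\neg$, $\vee$, $\Diamond_\F$ and $\Diamond_\B$. The other Boolean connectives and the boxes $\Box_d$ are abbreviations. A \emph{fixpoint connective} is a basic formula $\chi(x,\vec q)$ that is positive in $x$; the tuple $\vec q$ may be empty. The language given by a set $\Gamma$ of fixpoint connectives has in addition the formulas $\sharp_\chi(\vec\theta)$, for $\chi\in\Gamma$ and formulas $\vec\theta$ of the same language.

In a Kripke model $(W,R,V)$, the \emph{$\F$-neighbours} of a point are its successors and the \emph{$\B$-neighbours} are its predecessors. The modality $\Diamond_d$ quantifies over $d$-neighbours, and $\sharp_\chi(\vec\theta)$ denotes the least fixpoint of the map defined by $\chi(-,\vec\theta)$. We write $H\Vdash\varphi$ if $\varphi$ is true everywhere in each model in which all members of $H$ are true everywhere.

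We present every connective as built from $x$ and $x$-free formulas by $\wedge$, $\vee$, $\Diamond_d$ and $\Box_d$, and we assume that $x$ occurs in it. Nothing is lost: push negations inwards, and replace an $x$-free $\chi$ by $\chi\vee(\bot\wedge x)$. Following \cite{HSE,Enq}, we call the subformulas of this presentation that contain $x$ the \emph{deferrals} of $\chi$. A deferral $a$ of the form $\Diamond_d\psi$ or $\Box_d\psi$ is \emph{modal}. It has \emph{direction} $d$ and \emph{argument} $a'=\psi$. We say that $\chi$ \emph{uses} a modality if some deferral of $\chi$ begins with it. Modalities inside $x$-free subformulas are never restricted.

\begin{defi}
A connective is \emph{box-free} if it uses no box. It is \emph{disjunctive} if, for one direction $d$, it is generated by the grammar
\[
\psi ::= \bot\mid\top\mid x\mid\theta\wedge\psi\mid\psi\vee\psi\mid\nabla_d\{\psi,\dots,\psi\},
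\]
where $\theta$ is $x$-free and $\nabla_d\Phi$ abbreviates $\bigwedge_{\psi\in\Phi}\Diamond_d\psi\wedge\Box_d\bigvee\Phi$.
\end{defi}

The disjunctive connectives are exactly those treated in \cite{Enq}.

\begin{defi}
A set $\Gamma$ of connectives is \emph{tame} if
\begin{itemize}
\item one of $\Box_\F,\Box_\B$ is used by no member of $\Gamma$, or
\item each member of $\Gamma$ is box-free or uses modalities of only one direction.
\end{itemize}
\end{defi}

\begin{exam}
Every set of disjunctive or box-free connectives is tame. So is the set consisting of $q\vee\Box_\F\Diamond_\B x$ and $q\vee(\Diamond_\B x\wedge\Box_\F(x\wedge\Diamond_\F x))$. Tameness is not affected by adding the \emph{reachability} connective
\[
\rho=q\vee\Diamond_\F x\vee\Diamond_\B x.
\]
We write $[*]\alpha$ for $\neg\sharp_\rho(\neg\alpha)$. This formula says that $\alpha$ holds throughout the connected component of the current point.
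\end{exam}

\subsection{Axiom systems}

A \emph{rule} consists of finitely many premises and a conclusion, and is applied through its substitution instances. Axioms are rules without premises. Given a set of rules, $H\vdash\varphi$ means that $\varphi$ can be obtained from members of $H$ by the rules. A set of rules is \emph{complete} if $H\Vdash\varphi$ implies $H\vdash\varphi$ for all finite $H$ and all $\varphi$. We call $\Gamma$ \emph{finitely axiomatizable} if some finite set of rules in its language derives, from $H=\emptyset$, exactly the valid formulas.

The Kozen--Park system $\MLC_\Gamma$ contains a standard finite system for basic tense logic. This consists of classical logic with modus ponens, the axioms and rules making both modalities normal, and the axioms $p\to\Box_d\Diamond_{\bar d}\,p$. For each $\chi\in\Gamma$ it also has
\[
\chi(\sharp_\chi(\vec q),\vec q)\to\sharp_\chi(\vec q)
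\qquad\text{and}\qquad
\frac{\chi(y,\vec q)\to y}{\sharp_\chi(\vec q)\to y}.
\]

The new rules describe the order in which deferrals become true at a point as the fixpoints are approximated. Fix a tuple $\vec\chi=(\chi_1,\dots,\chi_n)$ of members of $\Gamma$, possibly with repetitions, and rename their variables apart as $\chi_j(x_j,\vec q_j)$. For a subformula $\psi$ of $\chi_j$, let $\hat\psi$ be the result of substituting $\sharp_{\chi_j}(\vec q_j)$ for $x_j$.

\begin{defi}
A \emph{schedule} is a list $s$, without repetitions, of deferrals of $\chi_1,\dots,\chi_n$. We write $|s|$ for its length, $s|m$ for the list of its first $m$ entries, and $\varepsilon$ for the empty list. The notation $a<_sb$ means that $a$ and $b$ are entries of $s$ and $a$ comes before $b$; we read $\leq_s$ accordingly.

For an entry $a$ of $s$ and a formula $\alpha$, let $\alpha^a$ be $\alpha$ if $\alpha$ is not a deferral, $\top$ if $\alpha<_sa$, and $\bot$ otherwise. Let $\loc(s)$ be the conjunction of
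\begin{itemize}
\item $\hat a$, for each entry $a$;
\item $(\chi_j)^{a}$, for each entry $a=x_j$;
\item $\alpha^a\circ\beta^a$, for each entry $a=\alpha\circ\beta$ with ${\circ}\in\{\wedge,\vee\}$.
\end{itemize}
Let $\full(s)$ be the conjunction of $\loc(s)$ and the formulas $\neg\hat a$ for all deferrals $a$ that are not in $s$.
\end{defi}

So $\loc(s)$ says that all entries are true and that each non-modal entry is justified by earlier ones. Note that $\loc(s)$ implies $\loc(s|m)$. The modal entries are justified at neighbouring points.

\begin{defi}
A \emph{port} of $s$ of direction $d$ is either $d$ itself or an entry $\Diamond_d\psi$ of $s$. The \emph{exits} of such a port $p$ are the entries of $s$ that begin with $\Box_d$, together with $p$ if $p$ is an entry. A schedule $t$ \emph{fits} $(s,p)$ if, for every exit $a$ of $p$:
\begin{enumerate}
\item[(F1)] $a'$ is an entry of $t$;
\item[(F2)] whenever $\Box_{\bar d}\psi\leq_ta'$, we have $\psi<_sa$.
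\end{enumerate}
Suppose that $t$ fits $(s,p)$ and $0\leq m\leq|s|$. If $m=0$, put $m^+=|t|$. If $m>0$, let $m^+\geq0$ be least such that $t|m^+$ contains $a'$ for every exit $a$ of $p$ that lies in $s|m$. The dependence of $m^+$ on $s,p,t$ is left implicit.
\end{defi}

The port $d$ stands for an arbitrary $d$-neighbour, and the port $\Diamond_d\psi$ for a chosen witness. Condition (F2) says that an obligation sent to a neighbour can only return as an earlier obligation. The first $m$ entries are in focus. The focus is handed on to the neighbours, and is reset when it has become empty.

\begin{defi}
Let $k\geq1$. Take a new variable $y^i_{s,m}$ for each $1\leq i\leq k$, each schedule $s$ and each $0\leq m\leq|s|$, and let $y^0_{s,m}$ stand for $\full(s)$. For $i\geq1$, put $i^+=i-1$ if $m=0$ and $i^+=i$ otherwise, and define
\begin{align*}
N^i_{s,m}(p)&=\bigvee\{\,y^{i^+}_{t,m^+}\mid t\text{ fits }(s,p)\,\},\\
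T^i_{s,m}&=\full(s)\wedge\bigwedge_{d}\Box_dN^i_{s,m}(d)\wedge\bigwedge_{\Diamond_d\psi\text{ in }s}\Diamond_dN^i_{s,m}(\Diamond_d\psi).
\end{align*}
The rule $\Ind(\vec\chi,k)$ is
\[
\frac{T^i_{s,m}\to y^i_{s,m}\qquad(\text{for all }1\leq i\leq k\text{ and all }s,m)}{\bigvee_sy^k_{s,|s|}}.
\]
The system $\MLC^+_\Gamma$ is $\MLC_\Gamma$ with all the rules $\Ind(\vec\chi,k)$ added.
\end{defi}

As in Park's rule, the premises say that the $y$'s form a pre-fixpoint of a monotone system of equations. Our main results are the following.

\begin{theo}\label{t:main}
For every set $\Gamma$ of fixpoint connectives, $\MLC^+_\Gamma$ is sound and complete.
\end{theo}

\begin{theo}\label{t:tame}
Let $\Gamma$ be tame. Add to $\MLC_\Gamma$ the single rule $\Ind(\chi,1)$ for each $\chi\in\Gamma$ that is neither disjunctive nor box-free. The resulting system is sound and complete. In particular, every finite tame set is finitely axiomatizable.
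\end{theo}

\begin{theo}\label{t:lower}
Let $\Delta$ be a finite set of fixpoint connectives with $\rho\in\Delta$.
\begin{enumerate}
\item[(a)] There are connectives $\gamma_0,\gamma_1$, using only $\Box_\F$ and $\Box_\B$, such that $\Delta\cup\{\gamma_0,\gamma_1\}$ is not finitely axiomatizable.
\item[(b)] There are connectives $\gamma_2$, using only $\Box_\F$, and $\gamma_3$, using only $\Diamond_\F$ and $\Box_\B$, such that $\Delta\cup\{\gamma_2,\gamma_3\}$ is not finitely axiomatizable.
\end{enumerate}
In all four connectives, $x$ occurs only at modal depth one.
\end{theo}

A \emph{pattern} is a family $\mathcal P$ of subsets of $\{\Diamond_\F,\Diamond_\B,\Box_\F,\Box_\B\}$ with $\{\Diamond_\F,\Diamond_\B\}\in\mathcal P$. A set $\Gamma$ \emph{conforms} to $\mathcal P$ if, for each $\chi\in\Gamma$, some member of $\mathcal P$ contains all the modalities used by $\chi$.

\begin{coro}\label{c:dichotomy}
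All finite sets conforming to a pattern $\mathcal P$ are finitely axiomatizable if and only if all of them are tame.
\end{coro}

\begin{proof}
One direction is Theorem~\ref{t:tame}. In a set that is not tame both boxes are used, and some connective uses $\Box_{\bar d}$ together with $\Box_d$ or $\Diamond_d$. By symmetry we may take $d=\F$. Theorem~\ref{t:lower}(a) or (b), with $\Delta=\{\rho\}$, then gives a conforming set that is not finitely axiomatizable.
\end{proof}

We prove soundness at once.

\begin{prop}[Soundness]
If $H\vdash\varphi$ in $\MLC^+_\Gamma$, then $H\Vdash\varphi$.
\end{prop}

\begin{proof}
Only the new rules need attention. Take a model in which the premises of $\Ind(\vec\chi,k)$ are true everywhere. Let $X_j^\xi=\bigcup_{\zeta<\xi}\chi_j(X_j^\zeta)$ be the ordinal approximants of the $j$th fixpoint. Number the deferrals injectively so that proper subformulas get smaller numbers. If $a$ is a deferral of $\chi_j$ and $\hat a$ is true at $w$, let $r(w,a)$ be the pair consisting of the least $\xi$ with $w\in a(X_j^\xi)$ and the number of $a$. Order these \emph{ranks} lexicographically, and let $s_w$ list the deferrals true at $w$ by increasing rank. Then $\full(s_w)$ is true at $w$.

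If $a=\Box_d\psi$ is true at $w$, then $r(v,a')<r(w,a)$ for every $d$-neighbour $v$ of $w$. If $a=\Diamond_d\psi$ is true at $w$, the same inequality holds for some $d$-neighbour $v$, which we call a witness for $a$. Let $p$ be a port of $s_w$, and let $v$ be any $d$-neighbour if $p=d$ and a witness for $p$ otherwise. Then $s_v$ fits $(s_w,p)$. Indeed, (F1) is clear, and in the situation of (F2) we have
\[
r(w,\psi)<r(v,\Box_{\bar d}\psi)\leq r(v,a')<r(w,a).
\]

We show by induction on $i$ that $y^i_{s_w,m}$ is true at $w$, for all $w$ and $m$. The case $i=0$ is done. For $i>0$ it suffices to verify $T^i_{s_w,m}$ at $w$, and for this we use the disjunct $t=s_v$ at each $v$ as above. If $m=0$, the induction hypothesis on $i$ applies. For $m>0$ we use a second induction, on the rank of the $m$th entry of $s_w$. Either $m^+=0$, a case already treated, or the $m^+$th entry of $s_v$ is $a'$ for an exit $a$ in $s_w|m$, and so has smaller rank. Taking $i=k$ and $m=|s_w|$ gives the conclusion of the rule.
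\end{proof}

\section{Networks}

\subsection{Basic definitions}

Until the end of Section~\ref{s:tame} we fix one of the systems of Theorems~\ref{t:main} and~\ref{t:tame}, a finite set $H$, and a formula $\varphi$ with $H\nvdash\varphi$. Our aim is to show that $H\nVdash\varphi$. ``Derivable'' will mean derivable from $H$.

A \emph{theory} is a maximal propositionally consistent set that contains all derivable formulas. A formula is derivable iff it belongs to all theories. For theories $U,V$, write $U\to_dV$ if $\Diamond_d\alpha\in U$ for all $\alpha\in V$. As in any normal tense logic, $U\to_dV$ iff $V\to_{\bar d}U$, and $\Diamond_d\alpha\in U$ iff $\alpha\in V$ for some $V$ with $U\to_dV$.

Let $f_j=\sharp_{\chi_j}(\vec\theta_j)$, for $1\leq j\leq n$, be the fixpoint subformulas of $H\cup\{\varphi\}$. We assume $n\geq1$, since otherwise the canonical model is already a countermodel. We use schedules for the tuple $\vec\chi=(\chi_1,\dots,\chi_n)$. From now on, $\hat\psi$, $\loc(s)$, $\full(s)$ and $T^i_{s,m}$ are read with $\vec\theta_j$ substituted for $\vec q_j$. Let $\Sigma$ be the finite set of subformulas of $H\cup\{\varphi,\hat\chi_1,\dots,\hat\chi_n\}$. Its fixpoint formulas are just $f_1,\dots,f_n$.

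The \emph{atom} $A_U$ of a theory $U$ is the conjunction of those formulas $\alpha$ and $\neg\alpha$, for $\alpha\in\Sigma$, that belong to $U$. There are finitely many atoms. For a Boolean combination $\alpha$ of members of $\Sigma$, we write $A_U\models\alpha$ if $\alpha\in U$; this depends only on the atom. A deferral $a$ is \emph{true in} $A$ if $A\models\hat a$. We write $A\to_dB$ if $U\to_dV$ for some theories $U,V$ with atoms $A,B$. Fix an atom $A_0$ with $A_0\models\neg\varphi$.

\begin{defi}
A \emph{network} is a rooted tree in which each node $u$ has an atom $A_u$, and each node other than the root has a direction, such that:
\begin{itemize}
\item the root has the atom $A_0$;
\item if $v$ is a child of $u$ of direction $d$, then $A_u\to_dA_v$;
\item if $\Diamond_d\alpha\in\Sigma$ and $A_u\models\Diamond_d\alpha$, then $u$ has a child $v$ of direction $d$ with $A_v\models\alpha$.
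\end{itemize}
We regard it as a Kripke model. A child $v$ of $u$ of direction $d$ is a $d$-neighbour of $u$, so that $u$ is a $\bar d$-neighbour of $v$. A variable $p\in\Sigma$ is true at $u$ iff $A_u\models p$.
\end{defi}

In a network we have, for all $\Diamond_d\alpha\in\Sigma$,
\begin{equation}\label{e:modal}
A_u\models\Diamond_d\alpha\quad\text{iff}\quad A_v\models\alpha\text{ for some $d$-neighbour $v$ of $u$}.
\end{equation}
Children will be created in response to demands.

\begin{defi}
Let $A$ be an atom and $s$ a schedule. A \emph{demand} of $(A,s)$ is a pair $(p,\alpha)$ of one of two kinds: $p=d$, where $\Diamond_d\alpha\in\Sigma$ and $A\models\Diamond_d\alpha$; or $p$ is an entry $\Diamond_d\psi$ of $s$, and $\alpha=\top$. A \emph{reply} to it is a pair $(B,t)$ such that $A\to_dB$, $B\models\alpha\wedge\loc(t)$, and $t$ fits $(s,p)$.
\end{defi}

\begin{prop}\label{p:step}
Substitute any formulas for the variables $y^i_{s,m}$, and let $U$ be a theory containing $T^i_{s,m}$. Then $A_U\models\full(s)$. For each demand $(p,\alpha)$ of $(A_U,s)$, with $p$ of direction $d$, there are a theory $V$ and a schedule $t$ fitting $(s,p)$ such that $U\to_dV$ and $\alpha\wedge y^{i^+}_{t,m^+}\in V$.
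\end{prop}

\begin{proof}
For either kind of demand, $U$ contains $\Diamond_d(\alpha\wedge N^i_{s,m}(p))$.
\end{proof}

\subsection{Defects}

In a network, interpret each parameter in $\vec q_j$ as the set of nodes whose atom satisfies the corresponding member of $\vec\theta_j$. For a subformula $\psi$ of $\chi_j$, let $\psi(X)$ be its truth set when $x_j$ is interpreted as $X$. Let $L_j$ be the least fixpoint of $X\mapsto\chi_j(X)$, and put $P_j=\{u\mid A_u\models f_j\}$. By \eqref{e:modal} and induction on $\psi$,
\[
\psi(P_j)=\{u\mid A_u\models\hat\psi\}.
\]
In particular, the $x_j$-free subformulas are evaluated as the atoms prescribe. The pre-fixpoint axiom gives $\chi_j(P_j)\subseteq P_j$, so $L_j\subseteq P_j$.

\begin{defi}
A deferral $a$ of $\chi_j$ is a \emph{defect} at $u$ if it is true in $A_u$ but $u\notin a(L_j)$. A network without defects is \emph{perfect}.
\end{defi}

\begin{prop}\label{p:truth}
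If there is a perfect network, then $H\nVdash\varphi$.
\end{prop}

\begin{proof}
We show by induction on $\alpha\in\Sigma$ that $\alpha$ is true at $u$ iff $A_u\models\alpha$. The modal step is \eqref{e:modal}. For $\alpha=f_j$, the hypothesis on $\vec\theta_j$ shows that $L_j$ is the truth set of $f_j$, and $L_j=P_j$ because $x_j$ is nowhere a defect. Thus $H$ is true everywhere and $\varphi$ is false at the root.
\end{proof}

The next observations will be used without further mention.

\begin{prop}
Let $u$ be a node of a network.
\begin{enumerate}
\item If $A_u\models\loc(s)$ and some entry of $s$ is a defect at $u$, then the first such entry is modal.
\item If $\Box_d\psi$ is a defect at $u$, then $\psi$ is a defect at some $d$-neighbour of $u$.
\item If $\Diamond_d\psi$ is a defect at $u$, then $\psi$ is a defect at every $d$-neighbour of $u$ in whose atom it is true.
\end{enumerate}
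\end{prop}

\begin{proof}
For (1), let $a$ be a non-modal entry, belonging to $\chi_j$, with no defect before it. If $a=x_j$, then $\chi_j<_sa$, so $u\in\chi_j(L_j)=L_j$. If $a=\alpha\circ\beta$, then $A_u\models\alpha^a\circ\beta^a$. Here $A_u\models\alpha^a$ implies $u\in\alpha(L_j)$, and likewise for $\beta$, so $u\in a(L_j)$. Items (2) and (3) follow from \eqref{e:modal} and the semantics of the modalities.
\end{proof}

\section{Building a perfect network with the new rules}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A \emph{position} is a triple $(A,s,m)$ with $A\models\full(s)$ and $0\leq m\leq|s|$. Let $W^0$ be the finite set of all positions. For $i\geq1$, define $W^i$ inductively: a position $(A,s,m)$ belongs to $W^i$ if every demand of $(A,s)$ has a reply $(B,t)$ with $(B,t,m^+)\in W^{i^+}$. By monotonicity $W^0\supseteq W^1\supseteq\cdots$, so $W^k=W^{k-1}$ for some $k\geq1$.

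Substitute $\bigvee\{A\mid(A,s,m)\in W^i\}$ for $y^i_{s,m}$. For $i=0$ this formula is provably equivalent to $\full(s)$, as it should be. By Proposition~\ref{p:step} and the definition of $W^i$, every theory containing $T^i_{s,m}$ contains $y^i_{s,m}$. So the premises of $\Ind(\vec\chi,k)$ are derivable, and hence so is its conclusion. It follows that $(A_0,s,|s|)\in W^k$ for some $s$.

We build a network whose nodes carry positions in $W^k$, starting with this one. A node carrying $(A,s,m)$ gets one child for each demand, in the direction of its port. The child carries $(B,t,m^+)\in W^k$, where $(B,t)$ is a reply. For $m=0$ this is possible because $W^{k-1}=W^k$. For $m>0$ we choose a position that entered $W^k$ at an earlier stage of its inductive definition than $(A,s,m)$ did. Consequently, every infinite branch has infinitely many nodes with $m=0$.

Suppose that the network has a defect. At a node carrying $(A,s,m)$, every defect is an entry of $s$, so we may speak of the first defect $a$, and it is modal. Call the node \emph{descending} if $a$ is an exit of the port of some child, and $a'$ is a defect at that child. A node with a defect is descending unless $a$ is a box that looks at the parent and $a'$ is a defect at the parent. In particular, a node of least depth with a defect is descending.

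Let $u$ be descending, with schedule $s$ and first defect $a$. Let $v$ be a child witnessing this, of direction $d$ and with schedule $t$. The first defect $b$ at $v$ satisfies $b\leq_ta'$. If $v$ were not descending, then $b=\Box_{\bar d}\psi$ for a defect $\psi$ at $u$. By (F2) we would have $\psi<_sa$, contradicting the choice of $a$. So $v$ is descending too.

We thus obtain an infinite branch of descending nodes. Consider one step $u,v$ of it, with the notation above, and let $m$ be the third component at $u$. If $m=0$, or if $a$ lies in $s|m$, then $a'$ lies in $t|m^+$, and hence so does $b$. Therefore, after the first node with $m=0$, the first defect stays in focus forever, and $m$ is never $0$ again. This is a contradiction. The network is perfect, and Proposition~\ref{p:truth} applies.
\end{proof}

\section{Tame sets of connectives}\label{s:tame}

We now assume that $\Gamma$ is tame and work in the system of Theorem~\ref{t:tame}. We first treat each fixpoint separately, and then combine them.

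\subsection{Finishing the deferrals of one fixpoint}

\begin{defi}
Consider the pairs $(A,s)$ where $s$ is a schedule of deferrals of $\chi_j$ and $A\models\loc(s)$. Let $\Fin_j$ be the least set of such pairs that contains every $(A,\varepsilon)$, and contains $(A,s)$ whenever each demand of $(A,s)$ has a reply in $\Fin_j$. The \emph{height} of a member is the stage at which it is generated. A set $S$ of deferrals of $\chi_j$ is \emph{finishable at} $A$ if there is $(A,s)\in\Fin_j$ such that $s$ contains all members of $S$.
\end{defi}

\begin{prop}\label{p:finish}
For every atom $A$ and every $j$ there is a schedule $s_{A,j}$, containing all deferrals of $\chi_j$ that are true in $A$, such that $(A,s_{A,j})\in\Fin_j$.
\end{prop}

\begin{proof}
We drop the index $j$, and use the notation of the rules for the one-element tuple $(\chi)$.

Suppose first that the system has the rule $\Ind(\chi,1)$. Substitute
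\[
\full(s)\wedge\bigvee\{A\mid(A,s|m)\in\Fin\}
\]
for $y^1_{s,m}$. The premises with $m=0$ are derivable, since all pairs $(A,\varepsilon)$ are in $\Fin$. Now let $m>0$. If $p$ is a port of $s|m$ and $t$ fits $(s,p)$, then $t|m^+$ fits $(s|m,p)$. So if $T^1_{s,m}\in U$, Proposition~\ref{p:step} gives each demand of $(A_U,s|m)$ a reply $(A_V,t|m^+)\in\Fin$, and therefore $y^1_{s,m}\in U$. Thus all premises are derivable, and the conclusion of the rule yields the proposition.

It remains to treat disjunctive and box-free $\chi$ by Park's rule alone. For these connectives (F2) is vacuous, and we have the following facts.
\begin{enumerate}
\item[(i)] Let $A\models\loc(s)$. Suppose that for each demand $(p,\alpha)$, with $p$ of direction $d$, there is $B$ with $A\to_dB$ and $B\models\alpha$ at which the set of arguments of the exits of $p$ is finishable. Then $(A,s)\in\Fin$. If $p$ has no exits, such a $B$ always exists.
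\item[(ii)] Let $S$ be finishable at $A$. Call a formula \emph{available} if it is in $S$, or is $x$-free and true in $A$. Then $S\cup\{a\}$ is finishable at $A$ if the deferral $a$ is a conjunction of two available formulas, or a disjunction with an available disjunct, or if $a=x$ and $\chi\in S$. Indeed, appending $a$ to the schedule, if it is absent, preserves $\loc$ and creates no demands or exits.
\item[(iii)] If $A\models\loc(s)\wedge\loc(t)$, then $A$ also satisfies $\loc$ for the \emph{merge} of $s$ and $t$, which is $s$ followed by the entries of $t$ not in $s$. If $\chi$ is box-free, each diamond entry is its own only exit and the other ports have none. In that case the sets finishable at $A$ are therefore closed under unions.
\end{enumerate}

For disjunctive $\chi$, define a \emph{block} to be a deferral that is a conjunction of one or more of the conjuncts of a single subformula $\nabla_d\Phi$. Every deferral is $x$, a disjunction, a conjunction with an $x$-free conjunct, or a block. If a block has a box, then the argument of each of its diamonds is one of the disjuncts forming the argument of that box.

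\begin{claim}\label{c:block}
Let $\chi$ be disjunctive and let the deferral $b$ be true in $A$. Then $b$ lies in a schedule $s_b$ with $A\models\loc(s_b)$ whose modal entries, if any, are the conjuncts containing $x$ of a single block true in $A$. If $b$ is a block, this block can be taken to be $b$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:block}]
For a block, list its conjuncts and partial conjunctions that contain $x$, in order of size. For the general case, let $\chi^-$ result from $\chi$ by replacing with $\bot$ each occurrence of $x$ outside all modalities, and put $h=\chi^-(f)$. Then $h\to f$ is derivable, hence so is $\chi^-(h)\to h$. Propositionally, $\chi(h)\to h\vee\chi^-(h)$. So $\chi(h)\to h$ is derivable, and Park's rule gives $f\to\chi^-(f)$.

Now start from $b$. Pass from a disjunction to a disjunct true in $A$, from a conjunction with an $x$-free conjunct to its other conjunct, and from $x$ to $\chi$. Stop on reaching a block or an $x$-free formula. After passing from $x$ to $\chi$, choose the disjuncts so as to witness the truth of $\chi^-(f)$. Then $x$ is not reached again, and the process stops. List the deferrals visited in reverse order, preceded by the schedule of the final block if there is one, and keep only first occurrences.
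\end{proof}

We prove by induction on $r$ that, for all $A$, every set of at most $r$ deferrals true in $A$ is finishable at $A$. This implies the proposition. The case $r=0$ is trivial, so let $r\geq1$. Call $a$ \emph{good at} $A$ if $S\cup\{a\}$ is finishable at $A$ for every set $S$ of fewer than $r$ deferrals true in $A$. Let $\delta$ be the disjunction of the atoms at which $x$ is good, and write $a(\delta)$ for $a$ with $\delta,\vec\theta$ substituted for $x,\vec q$. Since $\delta\to f$ is derivable, so is $a(\delta)\to\hat a$.

\begin{claim}\label{c:good}
If $a$ is a deferral and $a(\delta)\in U$, then $a$ is good at $A_U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:good}]
We use induction on $a$. Put $A=A_U$, and let $S$ be a set of fewer than $r$ deferrals true in $A$. It is finishable by the hypothesis on $r$. The case $a=x$ holds by the definition of $\delta$. Disjunctions, and conjunctions with an $x$-free conjunct, are handled by (ii) and the hypothesis on $a$.

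If $\chi$ is box-free, the other conjunctions are handled in the same way, using (iii). For $a=\Diamond_d\psi$, choose $V$ with $U\to_dV$ and $\psi(\delta)\in V$. Then $\{\psi\}$ is finishable at $A_V$. So $\{a\}$ is finishable at $A$ by (i), and $S\cup\{a\}$ is finishable by (iii).

Finally, let $\chi$ be disjunctive in direction $d$ and let $a$ be a block. Merge $s_a$ and the schedules $s_b$, for $b\in S$, into a schedule $s$. Its modal entries come from $a$ and fewer than $r$ other blocks, all true in $A$. We verify the condition in (i) for a demand $(p,\alpha)$. The port $\bar d$ has no exits, so assume that $p$ has direction $d$.

The \emph{share} of one of these blocks is $p'$ if $p$ is among its conjuncts. Otherwise it is the argument of its box, if it has one, and otherwise the block has no share. The argument of each exit of $p$ is a share, or a disjunction with a share among its disjuncts. By (ii), it suffices to make the set of shares finishable.

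Choose $V$ with $U\to_dV$ that contains $\alpha$ if $p=d$, contains $p'(\delta)$ if $p$ is a conjunct of $a$, and contains $\widehat{p'}$ in the remaining case. All shares are true in $A_V$. If $a$ has a share $c$, then $c(\delta)\in V$ because $a(\delta)\in U$, so $c$ is good at $A_V$ by the hypothesis on $a$. There are fewer than $r$ other shares, so the set of shares is finishable at $A_V$. If $a$ has no share, the hypothesis on $r$ gives the same conclusion. Hence $(A,s)\in\Fin$.
\end{proof}

If $\chi(\delta)\in U$, then $\chi$ is good at $A_U$. By (ii), so is $x$, and thus $\delta\in U$. Hence $\chi(\delta)\to\delta$ is derivable, and Park's rule gives $f\to\delta$. So $\hat a\to a(\delta)$ is derivable for every deferral $a$. By Claim~\ref{c:good}, every deferral true in an atom is good at it. This completes the induction on $r$.
\end{proof}

\subsection{Interleaving the fixpoints}

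Call a direction $d$ \emph{free} if no member of $\Gamma$ uses $\Box_d$. Tameness has the following consequence:
\begin{enumerate}
\item[(T)] If $d$ is not free and $\chi\in\Gamma$ uses a modality of direction $d$, then $\chi$ does not use $\Box_{\bar d}$.
\end{enumerate}
In a free direction, each fixpoint can have its own witnesses without disturbing the others. In the other directions the fixpoints must take turns, but (T) ensures that no obligation comes back.

\begin{proof}[Proof of Theorem~\ref{t:tame}]
We build a network whose nodes carry triples $(A,j,s)$ with $(A,s)\in\Fin_j$. The root carries $(A_0,1,\varepsilon)$. A node carrying $(A,j,s)$ has the following children, each in the direction of the demand it serves.
\begin{itemize}
\item If $s\neq\varepsilon$, it has a \emph{main} child $(B,j,t)$ for each demand of $(A,s)$, where $(B,t)\in\Fin_j$ is a reply of smaller height.
\item If $s=\varepsilon$, it has a \emph{main} child $(B,j+1,s_{B,j+1})$ for each demand $(d,\alpha)$, where $A\to_dB$ and $B\models\alpha$. Indices are taken modulo $n$.
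\item For each $l$ and each entry $p=\Diamond_d\psi$ of $s_{A,l}$ with $d$ free, it has a \emph{side} child $(B,l,t)$, where $(B,t)\in\Fin_l$ is a reply to the demand $(p,\top)$ of $(A,s_{A,l})$.
\end{itemize}

\begin{claim}\label{c:parent}
Let $v$ be a child of $u$ of direction $d$, carrying $(B,j,t)$. If some entry of $t$ is a defect at $v$, then the first such entry is $\Box_{\bar d}\psi$ for some $\psi$ that is a defect at $u$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:parent}]
We use induction on the height of $(B,t)$. The first such entry $b$ is modal, say of direction $e$. Suppose the claim fails. Then $b'$ is a defect at a child $w$ of $v$ of direction $e$. If $b$ is a diamond, we may take $w$ to be the main child for $b$. If $b$ is a box, then $e$ is not free, so $w$ is again a main child. In both cases $b$ is an exit of the port of $w$, so $b'$ is in the schedule carried by $w$. By the induction hypothesis, the first defect in that schedule is $\Box_{\bar e}\psi$ for some defect $\psi$ at $v$. Now (F2) gives $\psi<_tb$, a contradiction.
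\end{proof}

Suppose that some deferral of $\chi_l$ is a defect somewhere, and let $u_0$ be a node of least depth with such a defect. We construct a path $u_0,u_1,\dots$ of nodes with defects belonging to $\chi_l$. Each $u_{i+1}$ will be a main child of $u_i$, of a direction $d$ such that $\chi_l$ does not use $\Box_{\bar d}$.

Given $u_i$, with atom $A$, let $a$ be the first entry of $s_{A,l}$ that is a defect at $u_i$. It is modal, say of direction $d$. If $d$ were free, then $a$ would be a diamond and $a'$ would be a defect at the side child for $a$. Claim~\ref{c:parent} and (F2) would then give a defect before $a$ in $s_{A,l}$. So $d$ is not free.

The argument $a'$ is a defect at a child of direction $d$. For a diamond this is clear. For a box, $a'$ is a defect at some $d$-neighbour, and this is not the parent: use the minimality of $u_0$ if $i=0$, and the condition on the direction of $u_i$ if $i>0$. Let $u_{i+1}$ be this child. It is a main child because $d$ is not free, and $\chi_l$ does not use $\Box_{\bar d}$ by (T).

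Along a path of main children, heights decrease until the schedule is empty, and then the index advances. So some $u_i$ with $i>0$ carries a triple $(B,l,s_{B,l})$. Some entry of $s_{B,l}$ is a defect there. By Claim~\ref{c:parent}, $\chi_l$ uses $\Box_{\bar d}$, where $d$ is the direction of $u_i$. This is a contradiction, so the network is perfect and Proposition~\ref{p:truth} applies.
\end{proof}

The extra rule is needed even for very simple mixed connectives.

\begin{exam}
Let $\chi=\Box_\F x\vee\Diamond_\B x$, and consider the tame set $\Gamma=\{\rho,\chi\}$. The formula $[*](p\to\Diamond_\F p)\wedge p\to\neg\sharp_\chi$ is valid, because the points with no infinite forward path form a pre-fixpoint of $\chi$. Take the frame with two chains $\cdots\to a_1\to a_0$ and $\cdots\to b_1\to b_0$ and a loop at $a_0$. Its finite and cofinite sets are closed under the Boolean and modal operations. A pre-fixpoint of $\chi$ in this algebra contains all $b_i$. It is therefore cofinite, and being closed under successors it is the whole frame. Similarly, the least pre-fixpoint of $\rho(-,X)$ in the algebra is empty if $X$ is empty, and is the whole frame otherwise. With these interpretations the algebra validates $\MLC_\Gamma$, but it refutes the formula when $p=\{a_0\}$.
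\end{exam}

\section{Logics with no finite axiomatization}

We turn to Theorem~\ref{t:lower}. We shall interpret two new connectives incorrectly on a frame, in such a way that a valid formula fails but no rule from a given finite set detects the error. Fix a finite set $\Delta$ with $\rho\in\Delta$.

\subsection{Skeletons and imitations}

A rule is \emph{globally sound} if its conclusion is true everywhere in each Kripke model in which its premises are true everywhere. The following is the standard unification argument for discriminator varieties \cite{Bur}.

\begin{prop}\label{p:global}
Let $\rho\in\Gamma$. If $\Gamma$ is finitely axiomatizable, then it is axiomatized by finitely many globally sound rules.
\end{prop}

\begin{proof}
Take a finite axiomatization. Discard the rules for which no substitution makes all premises valid, as they are never applied. For a remaining rule, let $\alpha$ be the conjunction of its premises, $\beta$ its conclusion, and $\sigma_0$ a substitution making $\alpha$ valid. Put
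\[
\sigma(p)=([*]\alpha\wedge p)\vee(\neg[*]\alpha\wedge\sigma_0(p)).
\]
On a connected component where $\alpha$ holds throughout, $\sigma(\psi)$ agrees with $\psi$ for every formula $\psi$. On any other component it agrees with $\sigma_0(\psi)$. So $\sigma(\alpha)$ is valid. Hence $\sigma(\beta)$ is derivable, and therefore valid. It follows that $\beta$ is true everywhere in a model in which $\alpha$ is.
\end{proof}

Next we describe frames on which the connectives of $\Delta$ can be eliminated. Fix $\ell$ such that each member of $\Delta$ has at most $\ell-2$ modal deferrals. We use $M=\ell+5$ \emph{labels}: the \emph{grades} $g_c$ for $c\in\mathbb Z/\ell$, and $b_0,b_1,\start,\gate,\key$.

\begin{defi}
A \emph{skeleton} is a nonempty directed graph $G$ whose points carry sets of labels, such that each point has exactly one grade and each edge leads from some grade $c$ to the grade $c+1$. It has \emph{width at most} $D$ if deleting all points of any one grade leaves connected components with at most $D$ points, edge directions being ignored.

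The frame $G^*$ is obtained from $G$ as follows. Add an edge $u\to v$ whenever $u$ has grade $c$ and $v$ has a grade other than $c+1$. Then add \emph{markers} $o_{M-1}\to\cdots\to o_0$, one for each label, and an edge from each point of $G$ to the markers of its labels.
\end{defi}

All points of $G$ are reflexive in $G^*$. So the label with marker $o_i$ is defined in $G^*$ by the variable-free formula $\Diamond_\F^M\top\wedge\Diamond_\F(\Diamond_\F^i\top\wedge\Box_\F^{i+1}\bot)$. We identify each label with this formula, and put
\[
g=\bigvee_cg_c,\qquad
\dia{\F}\alpha=\bigvee_c\bigl(g_c\wedge\Diamond_\F(g_{c+1}\wedge\alpha)\bigr),\qquad
\dia{\B}\alpha=\bigvee_c\bigl(g_{c+1}\wedge\Diamond_\B(g_c\wedge\alpha)\bigr).
\]
Let $[d]$ be the dual of $\dia{d}$, so that $[d]x$ uses only $\Box_d$. In every Kripke model these are the modalities of a relation $E\subseteq R$ and its converse. In $G^*$, the relation $E$ is the edge relation of $G$.

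\begin{prop}\label{p:bounded}
For each $\chi\in\Delta$ and each $D$ there is $N$ such that $\sharp_\chi(\vec q)$ is equivalent to the $N$-fold iterate $\chi^N(\bot,\vec q)$ in every model on $G^*$, for every skeleton $G$ of width at most $D$.
\end{prop}

\begin{proof}
Let $X_0=\emptyset$ and $X_{i+1}=\chi(X_i)$. For a deferral $a$, put $a_i=a(X_i)$; these sets increase with $i$. Call $(u,a)$ \emph{new at} $i\geq1$ if $u\in a_i\setminus a_{i-1}$. A \emph{class} is a single marker or the set of all points of one grade. Call $i$ \emph{special} if, for some deferral $a$, the set $a_i$ meets a class that $a_{i-1}$ does not meet, or includes a class that $a_{i-1}$ does not include. The number of special indices is bounded in terms of $\chi$ and $\ell$. So it suffices to show that an interval $I=[i_0,i_1]$ of positive non-special indices with $X_{i_1}\neq X_{i_1-1}$ has at most $D$ elements.

Every new pair has a cause. If $(u,\alpha\circ\beta)$ is new at $i$, so is $(u,\alpha)$ or $(u,\beta)$. If $(u,a)$ is new at $i$ and $a$ is modal of direction $d$, so is $(v,a')$ for some $d$-neighbour $v$. If $(u,x)$ is new at $i\geq2$, then $(u,\chi)$ is new at $i-1$. Follow causes from a pair $(u,x)$ new at $i_1$ to a pair $(v,x)$ new at $i_0$. This walk visits at least $|I|$ distinct points, one in each $X_i\setminus X_{i-1}$. It visits no marker, since no index in $I$ is special.

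Consider a modal step from $(u,a)$ to $(v,a')$ at $i\in I$. Let $c$ be the grade of $u$ plus one if $a$ has direction $d=\F$, and minus one if $d=\B$. All points of grades other than $c$ are $d$-neighbours of $u$. If $a$ is a diamond, then $a'_{i-1}$ misses all those grades, hence so does $a'_i$. So $v$ has grade $c$, and $c$ is the only grade that $a'_i$ meets. If $a$ is a box, then $a'_i$ includes all those grades, hence so does $a'_{i-1}$. So $v$ has grade $c$, and $c$ is the only grade that $a'_i$ does not include.

In both cases the step follows an edge of $G$, and the grade it reaches is determined by $a$, independently of $i\in I$. The walk therefore visits at most $1+(\ell-2)$ grades. As $G$ has width at most $D$, it visits at most $D$ points.
\end{proof}

A \emph{ray} is a one-way infinite directed path, either \emph{outgoing} from its endpoint or \emph{incoming} to it. Consider a skeleton $G$ formed by attaching finitely many disjoint rays, at their endpoints, to a finite graph. Assume that the points outside the finite graph carry only grades, and that the rays are grouped into \emph{bundles}. A subset of $G^*$ is \emph{admissible} if, for each bundle and each grade, it contains only finitely many, or all but finitely many, of the points of that grade in that bundle.

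The admissible sets are closed under the Boolean and modal operations. Since $G$ has finite width, Proposition~\ref{p:bounded} shows that they are also closed under $\sharp_\chi$ for $\chi\in\Delta$. A \emph{pseudo-frame} consists of such a $G$ together with arbitrary operations on admissible sets that interpret the two new connectives. The connectives of $\Delta$ keep their true meaning.

Let $\mathcal R$ be a finite set of globally sound rules, and let $D$ bound the width of $G$. Eliminate the connectives of $\Delta$ from $\mathcal R$ by Proposition~\ref{p:bounded}. Let $\Theta$ be the set of subformulas of the resulting formulas and of the labels. It is finite, and depends only on $\mathcal R$ and $D$. Under an admissible valuation, the \emph{colour} of a point is the set of members of $\Theta$ true at it in the pseudo-frame. The colour of a point determines its labels.

\begin{defi}
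An \emph{imitation} is a coloured skeleton $G_1$ of width at most $D$ such that:
\begin{itemize}
\item the same colours occur in $G_1$ as in $G$;
\item for each point of $G_1$ there is a point of $G$ with the same labels, colour, set of colours of successors and set of colours of predecessors.
\end{itemize}
Colour the markers of $G_1^*$ as in $G^*$, and read a valuation off the colours. The imitation is \emph{faithful} if, in this Kripke model, each $\alpha\in\Theta$ is true exactly at the points whose colour contains $\alpha$.
\end{defi}

The colours that a point or marker sees along the added edges depend only on its labels, or on which marker it is, and on the set of colours that occur. So in a proof of faithfulness by induction on $\alpha$, the Boolean and modal steps are automatic. Only the two new connectives have to be checked.

\begin{prop}\label{p:transfer}
If every admissible valuation has a faithful imitation, then every formula derivable by $\mathcal R$ is true everywhere in the pseudo-frame, under every admissible valuation.
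\end{prop}

\begin{proof}
A premise or conclusion of a rule in $\mathcal R$ is true everywhere in the pseudo-frame iff it is true everywhere in a faithful imitation. So the rules preserve truth everywhere, under every admissible valuation. The same holds for their substitution instances, since a substitution amounts to a change of admissible valuation.
\end{proof}

Far enough along the rays of a bundle, the colour of a point depends only on its grade. So we can \emph{splice} an outgoing and an incoming ray of the same bundle. To do so, keep a long finite piece of each, containing its endpoint, and join the loose ends by an edge that respects the grades. If the pieces are long enough, no colour is lost and every retained point sees the same colours as before.

\subsection{Connectives that use both boxes}

\begin{proof}[Proof of Theorem~\ref{t:lower}(a)]
For $e\in\{0,1\}$, take the connective without parameters
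\[
\gamma_e=\neg g\vee b_e\vee(\dia{\F}\top\wedge[\F]x)\vee(\dia{\B}\top\wedge[\B]x).
\]
In a Kripke model, a \emph{line} is an $E$-path of points satisfying $g$, indexed by a nonempty interval of $\mathbb Z$, that cannot be prolonged at either end. The complement of $\sharp_{\gamma_e}$ is the largest set $Y$ of points satisfying $g\wedge\neg b_e$ such that, in each direction, every point of $Y$ has either no $E$-neighbour or one in $Y$. So $\sharp_{\gamma_e}$ is true everywhere iff every line meets $b_e$.

Suppose that a finite set $\mathcal R$ of rules axiomatizes $\Delta\cup\{\gamma_0,\gamma_1\}$. By Proposition~\ref{p:global} we may assume that the rules are globally sound. Put $D=3\ell$, form $\Theta$, and choose an odd $k>2\cdot2^{|\Theta|(\ell+1)}+1$. Subscripts of $b$ are read modulo $2$. Put $d_i=\F$ for odd $i$ and $d_i=\B$ for even $i$.

\emph{A valid formula.} Let $O_i\alpha$ stand for $\dia{\bar d_i}(\neg b_i\wedge\alpha)$. Let $\eta$ be the conjunction of the following formulas in the variables $p_\F,p_\B,z_0,\dots,z_k$:
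\begin{align*}
&\sharp_{\gamma_0}\wedge\sharp_{\gamma_1}\wedge\neg(b_0\wedge b_1),\\
&p_d\to\neg\dia{d}\top\vee(\neg b_0\wedge\neg b_1\wedge\dia{d}p_d)&&(d=\F,\B),\\
&z_i\to g\wedge\neg b_0\wedge\neg b_1\wedge p_{d_i}&&(0\leq i\leq k),\\
&z_i\to\neg\dia{d_i}\top&&(i=0,k),\\
&z_i\to O_i^{\ell}z_{i+1}&&(0\leq i<k).
\end{align*}
We claim that $[*]\eta\to\neg z_0$ is valid. Otherwise we find points $u_0,\dots,u_k$ satisfying $z_0,\dots,z_k$, where $u_i$ and $u_{i+1}$ are joined by an $E$-path that avoids $b_i$ and runs from the even to the odd index. From $u_i$ there is a maximal $E$-path $h_i$ in direction $d_i$ that meets at most one of $b_0,b_1$. The paths $h_0$ and $h_k$ meet neither. Now $h_i$, $h_{i+1}$ and the joining path form a line, so $h_i$ or $h_{i+1}$ meets $b_i$. By induction on $i$, it is $h_{i+1}$ that does. For $i=k-1$ this is a contradiction.

\emph{A pseudo-frame.} Take points $r_0,\dots,r_k$ of grade $0$. For $i<k$, join $r_i$ and $r_{i+1}$ by a path of length $\ell$, called \emph{link} $i$. It runs from the even to the odd index, and its inner points are labelled $b_{i+1}$. For $0<i<k$, attach a ray at $r_i$, outgoing if $i$ is odd and incoming if $i$ is even. Add four isolated rays: for each $e$, an incoming and an outgoing one with endpoint labelled $b_e$. There are no further labels except grades. The bundle $Q_\F$ consists of the rays at the odd $r_i$ and the two isolated incoming rays. The bundle $Q_\B$ consists of the other rays. This skeleton has width at most $3\ell$.

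Interpret both $\sharp_{\gamma_0}$ and $\sharp_{\gamma_1}$ as the whole frame. Under the admissible valuation $z_i=\{r_i\}$, $p_\F=Q_\F\cup\{r_k\}$, $p_\B=Q_\B\cup\{r_0\}$, the formula $\eta$ is true everywhere. So $[*]\eta\to\neg z_0$ fails at $r_0$. By Proposition~\ref{p:transfer}, we reach a contradiction once every admissible valuation has a faithful imitation.

\emph{An imitation.} By the choice of $k$, there are $0<i<j<k$ of equal parity such that links $i$ and $j$, endpoints included, are coloured identically. Form two infinite zigzags, whose corners are copies of the points $r_h$ with the index sequences
\[
0,1,\dots,j,\;i+1,\dots,j,\;i+1,\dots,j,\;\dots
\]
and
\[
\dots,\;i+1,\dots,j,\;i+1,\dots,j,\;j+1,\dots,k.
\]
A copy of $r_h$ is joined to the next corner by a copy of link $h$. If $0<h<k$, it also gets a finite \emph{tooth}, made by splicing a copy of its ray with a copy of an isolated ray of the same bundle. We use the isolated ray labelled $b_{h+1}$ in the first zigzag, and the one labelled $b_h$ in the second.

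Let $G_1$ be the disjoint union of the two zigzags. Every link and every ray has been used, and the width is at most $3\ell$, so $G_1$ is an imitation. A line in $G_1^*$ consists of a copy of some link $h$ and the teeth, if any, at its two ends. The link meets $b_{h+1}$. In the first zigzag the tooth at its right end meets $b_{h+2}=b_h$. In the second zigzag the tooth at its left end meets $b_h$. So both $\sharp_{\gamma_0}$ and $\sharp_{\gamma_1}$ are true everywhere in $G_1^*$, and the imitation is faithful.
\end{proof}

\subsection{Boxes in different connectives}

In part (a) the obstacle was a long chain of inferences about two fixpoints. In part (b) it is the interaction of many instances of one connective.

\begin{proof}[Proof of Theorem~\ref{t:lower}(b)]
Put $\inner=g\wedge\neg\start\wedge\neg\key$, and define
\begin{align*}
\gamma_2&=[\F]x,\\
\gamma_3&=\bigl(\gate\wedge\dia{\F}(\key\wedge q)\wedge\dia{\F}(\key\wedge\neg q)\bigr)\vee(\neg\gate\wedge\dia{\F}x)\vee(\inner\wedge[\B]x).
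\end{align*}
The formula $\sharp_{\gamma_2}$ says that there is no infinite forward $E$-path. Suppose that a finite set $\mathcal R$ of globally sound rules axiomatizes $\Delta\cup\{\gamma_2,\gamma_3\}$. Let $n\geq1$ bound the number of subformulas of the form $\sharp_{\gamma_3}(\theta)$ in $\mathcal R$. Eliminating the connectives of $\Delta$ does not increase the number of distinct such subformulas, so $\Theta$ has at most $n$ of them, whatever $D$ is. Let $K$ be a set with $2^n+1$ elements.

\emph{A valid formula.} If $\neg\inner\wedge\sharp_{\gamma_3}(\theta)$ is true at a point $u$, then some point satisfying $\gate$ is reachable from $u$ by a forward $E$-path. For otherwise the set $Y$ of reachable points contains no gate and is closed under $E$-successors, and each of its points other than $u$ has an $E$-predecessor in $Y$. The complement of $Y$ is then a pre-fixpoint of $\gamma_3$ that omits $u$. It follows that
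\begin{equation}\label{e:valid}
[*]\Bigl(\gate\to\dia{\F}\bigl(\neg\inner\wedge\bigvee_{a\in K}\sharp_{\gamma_3}(q_a)\bigr)\Bigr)\wedge\gate\ \to\ \neg\sharp_{\gamma_2}
\end{equation}
is valid: under the antecedent, every gate in the component has a nonempty $E$-path to a gate.

\emph{A pseudo-frame.} Take the elements of $K$ as points of grade $1$ labelled $\key$, and order the two-element subsets $\pi$ of $K$ cyclically. For each $\pi$, take a bundle $Q_\pi$ of three rays:
\begin{itemize}
\item one outgoing from a point of grade $1$ labelled $\start$;
\item one incoming to a point of grade $0$ labelled $\gate$;
\item one incoming to a point that carries only a grade, the \emph{dead end}.
\end{itemize}
Add edges from the gate of $\pi$ to the two keys in $\pi$ and to the start of the next pair. Let $D$ be $3\ell$ times the total number of keys and endpoints. This bounds the width of this skeleton and of the imitations below.

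Say that a set $X$ \emph{splits} $\pi$ if it contains exactly one element of $\pi$. Interpret $\sharp_{\gamma_2}$ as the whole frame, and $\sharp_{\gamma_3}(X)$ as the union of those $Q_\pi$ for which $X$ splits $\pi$. With $q_a=\{a\}$, formula \eqref{e:valid} fails at every gate. Again it remains to find a faithful imitation for each admissible valuation.

\emph{An imitation.} Since $|K|>2^n$, some pair $\pi_0$ is split by no $\theta$ with $\sharp_{\gamma_3}(\theta)\in\Theta$. For $\pi\neq\pi_0$, splice the outgoing ray of $Q_\pi$ with both incoming rays, so that its last retained point has two successors. For $\pi_0$, splice the outgoing ray only with the ray leading to the dead end, and leave the ray leading to the gate intact. The result is an imitation $G_1$. Let $Q'_\pi$ be the part arising from $Q_\pi$.

The cycle of pairs is broken at $\pi_0$, so $G_1$ has no infinite forward path. Thus $\sharp_{\gamma_2}$ is true everywhere in $G_1^*$, as faithfulness requires.

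Now let $\sharp_{\gamma_3}(\theta)\in\Theta$. By the induction hypothesis, $\theta$ splits the same pairs in $G_1^*$ as in the pseudo-frame. Let $X$ be the union of the $Q'_\pi$ over these pairs. We must show that $X$ is the least fixpoint of $\gamma_3(-,\theta)$.

If $\theta$ splits $\pi$, then $\pi\neq\pi_0$. The first disjunct of $\gamma_3$ puts the gate of $\pi$ into the least fixpoint. The second adds the path from the start to the gate, and the third adds the branch to the dead end. So the least fixpoint includes $X$.

Conversely, $X$ is a pre-fixpoint. Keys and markers satisfy none of the three disjuncts. Let $u\in Q'_\pi$, where $\theta$ does not split $\pi$. The first disjunct fails at $u$. If $u$ is not a gate, all its successors in $G_1$ lie in $Q'_\pi$, so the second fails. If $u$ is not a start, it has a predecessor in $Q'_\pi$, so the third fails. Hence the imitation is faithful, and Proposition~\ref{p:transfer} contradicts the derivability of \eqref{e:valid}.
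\end{proof}

\section{Future research}

The results leave the following questions open.
\begin{itemize}
\item Corollary~\ref{c:dichotomy} classifies patterns of modalities, and not individual logics. Is it decidable whether a given finite $\Gamma$ is finitely axiomatizable, or whether $\MLC_\Gamma$ is complete?
\item By Theorem~\ref{t:lower}, every finite set of connectives has a finite extension that is not finitely axiomatizable. Does it also have one that is?
\item Our networks are trees, which is no longer possible in the presence of nominals. Can the rules $\Ind(\vec\chi,k)$ be adapted to flat fixpoint logics with both nominals and converse?
\end{itemize}

\end{document}
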